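# The rate of false vacuum decay in an ultracold spin-1 Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the zero-temperature rate of false vacuum decay in a one-dimensional spin-1 Bose gas with radio frequency and Raman couplings. The existing instanton treatment of this system has two fitted parameters, a prefactor and a renormalised coupling. We derive both from the atomic Hamiltonian, including the zero-point motion of all three Bogoliubov branches, and we add the leading non-relativistic correction to the exponent. The result does not require a thin bubble wall or a small ratio of spin to density interactions. Its relative error vanishes in a joint limit of high density and weak mixing. We also correct the threshold for metastability. In a $^7$Li example with a lifetime of seconds, radiative corrections raise the rate by more than three orders of magnitude.

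---

A quantum field trapped in a local minimum of its energy escapes by nucleating bubbles of a lower phase. The instanton theory of this process predicts an exponent, from a bounce solution in imaginary time, and a prefactor, from the fluctuations about the bounce [1,2]. Cold atoms are attractive for testing the theory because their microscopic Hamiltonian is known, so that a prediction should contain nothing adjustable.

Fialko et al. [3] proposed a relativistic analogue using two condensates with a modulated coupling, but the modulation can cause a parametric instability [4,5]. Billam, Brown and Moss [6,7] removed the modulation by using a spin-1 gas. They compared truncated Wigner simulations with a rate $\Gamma=ABe^{-B}$, fitting both $A$ and an effective coupling $\lambda_{\rm eff}$ in $B$. They left open the calculation of the radiative corrections that would fix these parameters.

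Later work has addressed parts of the problem. Mass renormalisation has been studied for a relativistic field on a lattice [8], and renormalised instantons with one fitted parameter and an estimated prefactor have been compared with lattice bubbles [9]. The relativistic fluctuation determinant has been evaluated numerically [10], without relating its renormalised couplings to those of a gas. Zero-point corrections to the uniform two-component system were considered in Ref. [11]. For the thermal nucleation seen in ferromagnetic superfluids [12], the fluctuation factor has been obtained from a classical energy functional [13]. We know of no calculation of the quantum decay rate of a relativistic analogue, prefactor included, in terms of atomic parameters alone.

In this Letter we give that calculation for the spin-1 system. The result is Eq. (22), with couplings fixed by Eqs. (13) and (17) and a non-relativistic correction given by Eq. (21). It is a systematic semiclassical expansion, and the errors quoted are the orders of the omitted terms.

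We use the one-dimensional Hamiltonian of Ref. [6], with $\hbar$ and the atomic mass set to one,

$$
H=\int dx\left\{\tfrac12|\partial_x\psi|^2-\mu n+\omega_q\overline\psi J_z^2\psi+\tfrac12gn^2+\tfrac12g'{\bf F}^2+\tfrac12\Omega F_x+\alpha Q\right\}.\tag{1}
$$

Here $n=\overline\psi\psi$, ${\bf F}=\overline\psi{\bf J}\psi$ and $Q=\frac12\overline\psi(J_+^2+J_-^2)\psi$. The quadratic Zeeman shift is $\omega_q$, the radio frequency (RF) coupling is $\Omega>0$, and the Raman coupling is $\alpha<0$. We allow any $-g<g'<0$. The Hamiltonian is normal ordered, and in one dimension it needs no cutoff.

Let $\rho$ be the density of the metastable gas, and choose the unit of energy so that $2|g'|\rho=1$. We define

$$
u=\omega_q,\qquad v=\sqrt{1-u^2},\qquad a=\frac{g+g'}{|g'|},\qquad c^2=\frac u2,\qquad r^2=\frac ua.\tag{2}
$$

The constant $c$ is the speed of spin waves, and $c/r$ is the speed of sound.

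Write $\psi_0=\sqrt{n_0}\,e^{i\Theta}$ and $\psi_{\pm1}=\sqrt{(n_1\pm M)/2}\,e^{i(\Theta+\theta\pm\varphi)}$. At $\theta=0$,

$$
\begin{aligned}
{\bf F}^2&=M^2+2n_0\left(n_1+\sqrt{n_1^2-M^2}\right),\\
F_x&=\sqrt{n_0}\left(\sqrt{n_1+M}+\sqrt{n_1-M}\right)\cos\varphi,\\
Q&=\sqrt{n_1^2-M^2}\,\cos2\varphi.
\end{aligned}\tag{3}
$$

For $0<u<1$ and no mixing, the ground state is the broken axisymmetric phase [14], with $\theta=M=0$ and $n_1=N\equiv\rho(1-u)/2$. A small magnetisation costs an energy density $c^2M^2/2N$. Our two expansions require

$$
\kappa\equiv N/c\gg1,\qquad \eta\equiv|\alpha|/\omega_q\ll1,\tag{4}
$$

with $\Omega/\alpha$ fixed. Powers of $1/\kappa$ count loops, and powers of $\eta$ count departures from the Klein-Gordon limit. As in Ref. [6], we consider decay along the soft direction $\varphi$.

The imaginary-time Lagrangian contains $iM\dot\varphi$, so at leading order $M=-iN\dot\varphi/c^2$. Let $\tau$ be $c$ times the imaginary time, and measure $x$ and $\tau$ in units of $1/m_0$, where $m_0^2=4|\alpha|$. The action becomes

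$$
S_0=\kappa\int d^2x\left\{\tfrac12(\nabla\varphi)^2+U\right\},\qquad U=\tfrac12\sin^2\varphi+h(\cos\varphi-1).\tag{5}
$$

The RF energy is $\Omega\sqrt{n_0N}\cos\varphi$. In terms of the coupling $\lambda^2=4|\alpha|/\Omega$ of Ref. [6], this gives

$$
h=\frac{\lambda_c^2}{\lambda^2},\qquad \lambda_c=\left(\frac{1+u}{1-u}\right)^{1/4}.\tag{6}
$$

There is a false vacuum at $\varphi=0$ when $\lambda>\lambda_c$, with mass $m_\varphi=m_0\sqrt{1-h}$. The arXiv versions of Refs. [6,7] have the power $1/2$ in Eq. (6). The Bogoliubov spectrum below confirms the power $1/4$.

We now turn to the radiative corrections. The one-loop correction about the bounce can be separated by momentum regions [15]. The hard region has wave numbers of order one and includes all three branches of excitations. The soft region has wave numbers of order $m_0$.

The bounce varies slowly compared with the hard modes, so they add local terms to the Lagrangian. Since the bounce occupies a spacetime area of order $1/\eta$, only terms of order $\eta$ contribute to $\ln\Gamma$ as $\eta\to0$. These terms must respect parity and $\varphi\to-\varphi$. They must also be invariant under spin rotations about $z$ when the two mixing fields are rotated as well. Apart from constants and total derivatives, this leaves four possibilities, and the real-time Lagrangian of the soft field is

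$$
{\cal L}_{\rm eff}=\tfrac12\chi\dot\varphi^2-\tfrac12\rho_s(\partial_x\varphi)^2-\tfrac12\Omega\rho vZ_1:\!\cos\varphi\!:-\,\alpha NZ_2:\!\cos2\varphi\!:.\tag{7}
$$

The colons denote normal ordering at mass $m_\varphi$, which removes the divergences of this theory [16]. Soft phonons couple to $\varphi$ only through Eq. (18) below, and change the fluctuation determinant at order $\eta$.

The four coefficients can be found from uniform states. To one loop, the normal-ordered cosines have unit expectation value in the false vacuum. If ${\cal E}$ is the energy density, the Hellmann-Feynman theorem gives

$$
\rho vZ_1=2\,\partial_\Omega{\cal E},\qquad NZ_2=\partial_\alpha{\cal E}.\tag{8}
$$

Without mixing, a twist $\psi\to e^{ipxJ_z}\psi$ changes ${\cal E}$ by $\rho_sp^2/2$, and a Zeeman term $-\nu F_z$ changes it by $-\chi\nu^2/2$. These leading shifts are the same for the energy at fixed density as for the grand potential at fixed $\mu$, so we hold $\rho$ fixed. Bogoliubov theory gives ${\cal E}$ to the required order even though there is no true condensate in one dimension [17].

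All four perturbations can be treated together. Use the basis $|s\rangle,|d\rangle=(|1\rangle\pm|{-1}\rangle)/\sqrt2$ and $|0\rangle$. Then $J_x$ exchanges $|s\rangle$ with $|0\rangle$, $J_z$ exchanges $|s\rangle$ with $|d\rangle$, and $Q=|\psi_s|^2-|\psi_d|^2$. The collision energy is

$$
\frac{an^2+|\psi^T\Sigma\psi|^2}{4\rho},\qquad \Sigma=1-2|s\rangle\langle s|.
$$

In each case the condensate is real. Write it as $\sqrt\rho\,{\bf e}_1$, and introduce the orthonormal frame

$$
{\bf e}_1=\sin\vartheta|s\rangle+\cos\vartheta\left(\cos\gamma|0\rangle+\sin\gamma|d\rangle\right),\qquad {\bf e}_2=\partial_\vartheta{\bf e}_1,\qquad {\bf e}_3=\cos\gamma|d\rangle-\sin\gamma|0\rangle.
$$

Put $\bar u=\cos2\vartheta$ and $\bar v=\sin2\vartheta$. Let $\mathsf K$ be the one-body matrix at zero momentum, including the constant $a/2-\mu$. The Gross-Pitaevskii equation is $(\mathsf K+\frac12\bar u\Sigma){\bf e}_1=0$.

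With $\varepsilon=k^2/2$, the real and imaginary parts of $\delta\psi$ have quadratic forms $\varepsilon+\mathsf X$ and $\varepsilon+\mathsf Y$. Expanding the collision energy gives $\mathsf Y=\mathsf K-\frac12\bar u\Sigma+\Sigma{\bf e}_1{\bf e}_1^T\Sigma$ and $\mathsf X=\mathsf Y+\bar u\Sigma+a\,{\bf e}_1{\bf e}_1^T$. Since $\mathsf Y{\bf e}_1=0$, these matrices take the following form in the frame ${\bf e}_i$:

$$
\mathsf Y=\begin{pmatrix}0&0&0\\0&\beta&w\\0&w&\beta_3\end{pmatrix},\qquad
\mathsf X=\mathsf Y+\begin{pmatrix}a+\bar u^2&-\bar u\bar v&0\\-\bar u\bar v&-\bar u^2&0\\0&0&\bar u\end{pmatrix}.\tag{9}
$$

For the mixing terms and the twist, the Gross-Pitaevskii equation gives $\gamma=0$ and $\bar u=u+\alpha+p^2/2+\Omega\bar u/\bar v$. For the Zeeman term it gives $\sin\gamma=(\nu/u)\tan\vartheta$ and $\bar u=u-\nu^2/u$. The remaining entries follow from $\beta_3=\mathsf K_{33}-\bar u/2$, $w=\mathsf K_{23}$ and the trace of $\mathsf Y$. They are listed in Table I.

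**Table I.** Leading changes in the matrices (9). The twist also adds $pkJ_z$ to the one-body Hamiltonian.

| Perturbation | $\bar u-u$ | $\beta-1$ | $\beta_3$ | $w^2$ |
|---|---|---|---|---|
| Raman | $\alpha$ | $0$ | $-2\alpha$ | $0$ |
| RF | $u\Omega/v$ | $-\Omega/v$ | $-(1+u)\Omega/2v$ | $0$ |
| Twist | $p^2/2$ | $0$ | $0$ | $0$ |
| Zeeman | $-\nu^2/u$ | $2\nu^2/[u(1+u)]$ | $2\nu^2/(1+u)$ | $2\nu^2/(1+u)$ |

When $w=p=0$, the third direction decouples and has frequency $E_0=[(\varepsilon+\beta_3)(\varepsilon+\beta_3+\bar u)]^{1/2}$. The first two rows of the table give $\beta_3=m_\varphi^2/2$, in agreement with Eq. (6). The other two frequencies follow from the trace and determinant of the upper block of $(\varepsilon+\mathsf X)(\varepsilon+\mathsf Y)$,

$$
\begin{aligned}
E_+^2+E_-^2&=\varepsilon(\varepsilon+a)+(\varepsilon+\beta)^2-\beta\bar u^2,\\
E_+^2E_-^2&=\varepsilon(\varepsilon+\beta)\left[(\varepsilon+a)(\varepsilon+\beta)-\bar u^2(a+1-\beta)\right].
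\end{aligned}\tag{10}
$$

Without mixing, this is the known spectrum of the broken axisymmetric phase [18]. The zero-point energy density of these two branches is $cW/\pi$, where

$$
W(\bar u,\beta)=\frac1{2c}\int_0^\infty dk\left(E_++E_--2\varepsilon-\beta-\frac a2\right).\tag{11}
$$

We write $W_u$ and $W_\beta$ for its derivatives at $(\bar u,\beta)=(u,1)$, holding $c$ fixed. They depend only on $u$ and $g'/g$.

The third branch contributes ${\cal E}_0=(2\pi)^{-1}\int_0^\infty dk\,(E_0-\varepsilon-\beta_3-\bar u/2)$. For small $\beta_3$,

$$
\frac{\partial{\cal E}_0}{\partial\bar u}=-\frac c{2\pi},\qquad
\frac{\partial{\cal E}_0}{\partial\beta_3}=-\frac c\pi+\frac u{4\pi}\int_0^\infty\frac{dk}{E_0}=\frac c{2\pi}(L-2),\tag{12}
$$

where $L=\ln(8c/m_\varphi)$. Equation (8) and Table I now give

$$
\pi\kappa\ln Z_1=-\frac L4+\frac{\frac12+uW_u-W_\beta}{1+u},\qquad
\pi\kappa\ln Z_2=-L+\frac32+W_u.
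$$

The coefficients of $L$ are the ones required by the scaling dimensions of $\cos\varphi$ and $\cos2\varphi$. The shape of the potential depends on $h_{\rm eff}=hZ_1/Z_2\equiv\lambda_c^2/\lambda_{\rm eff}^2$. The effective coupling is therefore

$$
\boxed{\;\ln\frac{\lambda_{\rm eff}}\lambda=-\frac1{2\pi\kappa}\left[\frac34\ln\frac{8c}{m_\varphi}-\frac32+\frac{\frac12-W_u-W_\beta}{1+u}\right].\;}\tag{13}
$$

The twist and the Zeeman term also mix the branches. Let ${\bf x}_j$ and ${\bf y}_j$, with $j=\pm$, be the mode vectors of the unperturbed upper block,

$$
(\varepsilon+\mathsf X){\bf x}_j=E_j{\bf y}_j,\qquad(\varepsilon+\mathsf Y){\bf y}_j=E_j{\bf x}_j,\qquad{\bf x}_j\cdot{\bf y}_j=1.
$$

For the third branch, $x_0=1/y_0=(\varepsilon/E_0)^{1/2}$, now with $E_0^2=\varepsilon(\varepsilon+u)$. The Bogoliubov amplitudes are $({\bf x}\pm{\bf y})/2$. The two perturbations therefore create a pair of quasiparticles, in branches $j$ and $0$, with amplitudes

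$$
\tfrac12pk\,\langle s|x_0{\bf y}_j-y_0{\bf x}_j\rangle\qquad\text{and}\qquad\tfrac12w\,{\bf e}_2\cdot(x_0{\bf x}_j-y_0{\bf y}_j).
$$

At second order, the first amplitude shifts ${\cal E}$ by $-cp^2\Pi_p/2\pi$. The second must be combined with the shift $\beta_3=w^2$ under the integral in Eq. (12). Together they give $-cw^2(2+\Pi_\nu)/2\pi$. Here

$$
\Pi_p=\frac1c\int_0^\infty\frac{dk}{E_0}\sum_j\frac{\langle s|\varepsilon{\bf y}_j-E_0{\bf x}_j\rangle^2}{E_j+E_0},\tag{14}
$$

$$
\Pi_\nu=\frac1{2c}\int_0^\infty\frac{dk}{E_0}\left\{\sum_j\frac{[{\bf e}_2\cdot(\varepsilon{\bf x}_j-E_0{\bf y}_j)]^2}{\varepsilon(E_j+E_0)}-u\right\}.\tag{15}
$$

Both integrals converge. In particular, the identity $\sum_j{\bf y}_j{\bf y}_j^T/E_j=(\varepsilon+\mathsf Y)^{-1}$ makes the braces in Eq. (15) vanish at $k=0$. Adding the other shifts from Table I,

$$
\begin{aligned}
\rho_s&=N+\frac c\pi\left[W_u-\frac12-\Pi_p\right],\\
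c^2\chi&=N+\frac c\pi\left[W_u-\frac12+\frac{u(2+\Pi_\nu)-2W_\beta}{1+u}\right].
\end{aligned}\tag{16}
$$

As a check, $\Pi_p\to1/(3r)$ when $u\to0$. Equation (16) then reproduces the weak-coupling magnon mass of the isotropic ferromagnetic gas, known from the Bethe ansatz [19].

The coefficient of the action (5) is renormalised to $\kappa_{\rm eff}=\sqrt{\rho_s\chi}$, or

$$
\boxed{\;\kappa_{\rm eff}=\kappa+\frac1{2\pi}\left[2W_u-1-\Pi_p+\frac{u(2+\Pi_\nu)-2W_\beta}{1+u}\right].\;}\tag{17}
$$

Next we calculate the classical correction of order $\kappa\eta$, which can be as large as the one-loop terms. The densities and common phase are eliminated as in Ref. [4], but we keep the next order. Set $n_1=N+\delta n/2+\sigma$ and $n_0=\rho-N+\delta n/2-\sigma$.

On the bounce, derivatives and $M/\rho$ are of order $\eta^{1/2}$, while $\sigma/\rho$, $\delta n/\rho$ and $\partial\Theta$ are of order $\eta$. The gapped phase $\theta$ has sources of order $\eta^{3/2}$ and first enters the Lagrangian at order $\eta^3$. From Eqs. (1) and (3), the imaginary-time Lagrangian at order $\eta^2$ is

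$$
\begin{aligned}
{\cal L}_1={}&\frac{(1+u)M^4}{32N^3}+\frac{(\partial_xM)^2+m_0^2U''M^2}{8N}+\frac{\sigma^2}\rho+m_0^2\sigma j_-\\
&+\frac{a\,\delta n^2}{4\rho}+\delta n\left(i\dot\Theta+\tfrac12m_0^2j_+\right)+\frac\rho2(\partial_x\Theta)^2+M\,\partial_x\varphi\,\partial_x\Theta.
\end{aligned}\tag{18}
$$

The sources $j_\pm$ come from differentiating the energy of order $\eta$ with respect to $n_1$ and $n_0$. With subscripts for derivatives in the scaled coordinates,

$$
\begin{aligned}
j_-&=\frac{\varphi_\tau^2}{2u}+\frac{\varphi_x^2}2+\frac{uh}{1+u}\cos\varphi-\frac14\cos2\varphi,\\
j_+&=\frac12(\nabla\varphi)^2+\frac h{1+u}(\cos\varphi-1)+\frac12\sin^2\varphi.
\end{aligned}\tag{19}
$$

A constant in $j_+$ has been absorbed into $\mu$, so that the false vacuum has density $\rho$.

To first order, the change in the action is found by eliminating $\sigma$, $\delta n$ and $\Theta$ and evaluating the result on the unperturbed bounce. We call this change $\kappa\eta b_1$. The second line of Eq. (18) describes phonon exchange, and its contribution to $b_1$ is non-local,

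$$
\frac2{1-u}\int\frac{d^2k}{(2\pi)^2}\left\{\frac{|r^2k_\tau\hat j_++(1-u)k_x\hat T_{x\tau}|^2}{k_x^2+r^2k_\tau^2}-r^2|\hat j_+|^2\right\}.\tag{20}
$$

Hats denote Fourier transforms, and $T_{x\tau}=\varphi_x\varphi_\tau$ is a component of the stress tensor of the action (5).

The stress tensor is conserved and has trace $-2U$, which in two dimensions implies $\hat T_{x\tau}=2\hat Uk_xk_\tau/k^2$. Both $\hat U$ and $\hat j_+$ are rotationally symmetric, so the angular integral can be done exactly. With $C=k_x^2/k^2$ and $S=1-C$, the averages needed are

$$
\left\langle\frac{(C,\;SC,\;SC^2)}{C+r^2S}\right\rangle=\left(\frac1{1+r},\;\frac1{2(1+r)^2},\;\frac{1+3r}{8(1+r)^3}\right).
$$

The terms quadratic in $M$ contribute $-\int(\varphi_{x\tau}^2+U''\varphi_\tau^2)$. Rotational symmetry and $\nabla^2\varphi=U'$ reduce this to $(-\frac18+\frac12)\int U'^2$. The whole correction is then a local integral,

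$$
\begin{aligned}
b_1=\int d^2x\,\Big\{&\frac38U'^2+\frac{1+u}{2u}\varphi_\tau^4-\frac{2u}{1-u}\left(j_-^2-j_{\rm F}^2\right)\\
&+\frac{(1-u)(1+3r)}{(1+r)^3}U^2+\frac{4r^2}{(1+r)^2}Uj_+-\frac{2r^2}{(1-u)(1+r)}j_+^2\Big\},
\end{aligned}\tag{21}
$$

where $j_{\rm F}$ is the false vacuum value of $j_-$.

We can now assemble the decay rate. Let $\kappa b(h)$ be the bounce action of Eq. (5). There are two bounces, $\pm\varphi_b$, and the translational modes of each supply a factor $B/2\pi$ [2]. The rate per unit length is

$$
\boxed{\;\Gamma=ABe^{-B},\qquad A=\frac{c\,m_\varphi^2}\pi D(h_{\rm eff}),\qquad B=\kappa_{\rm eff}\,b(h_{\rm eff})+\kappa\eta\,b_1(h_{\rm eff}).\;}\tag{22}
$$

The soft modes and the normal ordering counterterm give the finite factor

$$
D(h)=\left|\frac{\det'(-\nabla^2+1+{\cal V})}{\det(-\nabla^2+1)}\right|^{-1/2}\exp\left[\tfrac12{\rm Tr}\,{\cal V}(-\nabla^2+1)^{-1}\right].\tag{23}
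$$

Here ${\cal V}=U''(\varphi_b)/(1-h)-1$, lengths are in units of $1/m_\varphi$, and the prime omits the zero modes. To the same accuracy we may evaluate $m_\varphi$ with $h_{\rm eff}$, and we do so from now on.

At fixed $u$, $g'/g$ and $0<h<1$, the terms omitted from $\ln\Gamma$ are of orders $1/\kappa$, $\eta$ and $\kappa\eta^2$, up to powers of $\ln\eta$. All three vanish if, for example, $\kappa\to\infty$ with $\kappa\eta$ fixed. The functions $b$ and $D$ are independent of the atomic parameters and are of the kind evaluated numerically in Refs. [20,10]. At intermediate $h$, they and $b_1$ require the radial bounce profile. At both ends of the metastable range they can be given explicitly.

For thin walls, $h\ll1$, the profile $\cos\varphi_b=\tanh(|{\bf x}|-R)$ with $R=1/h$ solves the bounce equation up to $O(h^2)$. Its action is $2\pi[2R-h(R^2+\pi^2/12)]$. On the wall, $(\nabla\varphi)^2=2U=j_+={\rm sech}^2(|{\bf x}|-R)$ at leading order. The interior contributes to Eq. (21) through the part of $j_-^2$ linear in $h$. We obtain

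$$
b=\frac{2\pi}h\left(1-\frac{\pi^2h^2}{12}\right)+O(h^3),\qquad b_1=\frac{2\pi\ell}h+O(1),\tag{24}
$$

$$
\ell=-\frac1{12}-\frac{2u}{3(1-u)}-\frac{u^2}{1-u^2}+\frac{(1-u)(1+3r)}{3(1+r)^3}-\frac{8r^2(u+r)}{3(1-u)(1+r)^2}.\tag{25}
$$

The determinant follows from the universal thin-wall rate $(f/2\pi)\exp(-\pi\sigma_w^2/f)$ for each type of bubble [21], where $f$ is the vacuum energy difference and $\sigma_w$ the renormalised wall tension. For normal ordering at $m_0$, the one-loop sine-Gordon kink mass [22] gives $\sigma_w=2\kappa-1/\pi$, and $f=2\kappa h_*$. Changing the ordering mass gives $h_*=h(m_\varphi/m_0)^{3/(4\pi\kappa)}$, which adds $3/4$ to the exponent. Hence

$$
D\simeq\frac{h^2}\pi\,e^{2/h-3/4}.\tag{26}
$$

For low barriers, put $\Delta=1-h$ and $\phi=2\sin(\varphi/2)$. The potential is exactly $U=\frac12\Delta\phi^2-\frac18\phi^4$, and the gradient term is $\frac12(\nabla\phi)^2/(1-\phi^2/4)$. At small $\Delta$ the bounce is $\phi=\sqrt{2\Delta}\,\Phi(\sqrt\Delta\,{\bf x})$, where $\nabla^2\Phi=\Phi-\Phi^3$.

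This quartic instanton is known from studies of large-order perturbation theory [23]. Its moments $I_n=\int\Phi^n$ are $I_2=I_4/2=11.70$ and $I_6=71.08$. The renormalised determinant of $1-3\Phi(1-\nabla^2)^{-1}\Phi$, with its two vanishing factors removed, is $-88.78$. Converting to the zero-mode convention of Eq. (23) supplies a factor $3\int\Phi^2(\nabla\Phi)^2/\int(\nabla\Phi)^2=(I_6-I_4)/I_2$. Treating $\frac18\phi^2(\nabla\phi)^2$ as a perturbation in the action, we find

$$
b=I_2\Delta+\frac{I_6-I_4}6\Delta^2+O(\Delta^3),\qquad D(1)=\frac{I_6-I_4}{I_2\sqrt{88.78}}=0.432.\tag{27}
$$

At the value $u=1/3$ used in Ref. [6], the sources become $j_{\rm F}=-\Delta/4$, $j_--j_{\rm F}\simeq\frac34\Delta\Phi^2$ and $j_+\simeq\frac14\Delta\Phi^2$. The other terms in Eq. (21) are of higher order in $\Delta$. With $\Delta=1-h_{\rm eff}$, the rate is

$$
\Gamma\simeq0.138\,c\,m_\varphi^2\,Be^{-B},\qquad
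B\simeq11.70\,\kappa\Delta\left[1+0.679\,\Delta-\frac{3\eta}4\left(1+\frac{r^2}{2(1+r)}\right)\right].\tag{28}
$$

This requires $\Delta\ll1$ and $B\gg1$. The difference between $\kappa_{\rm eff}$ and $\kappa$ changes $\ln\Gamma$ only by $O(\Delta)$ here, and has been dropped.

The same change of variable bounds the action at every $h$. Stationarity under dilations gives $\int U=0$. It follows that $\int\phi^4=4(1-h)\int\phi^2$ and $b=\frac12\int(\nabla\varphi)^2\ge\frac12\int(\nabla\phi)^2$. The sharp Gagliardo-Nirenberg inequality [24], $\int\phi^4\le(2/I_2)\int\phi^2\int(\nabla\phi)^2$, then implies

$$
b(h)\ge I_2(1-h).\tag{29}
$$

Lastly, we consider what these results mean for experiments. A useful approximation to $W$ follows from expanding Eq. (10) in $\bar u^2$ and substituting $\varepsilon=a(1-z^2)^2/4z^2$,

$$
W={\rm const}-\frac{\bar u^2}{2r}\left[1+\int_0^1\frac{(1-z^2)\,dz}{a(1-z^2)+2\beta z^2}\right]+O(\bar u^4).\tag{30}
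$$

Its accuracy can be judged at $g'=-g/2$, where $E_-^2=\varepsilon(\varepsilon+1)$, $E_+^2=(\varepsilon+1)^2-u^2$, and $W_u$ is a complete elliptic integral. At $u=1/3$ the exact value is $-0.927$, and Eq. (30) gives $-0.907$.

**Table II.** Results at the parameters of Ref. [6]: $u=1/3$, $\lambda=1.7$ and $\Omega=0.0025\,g\rho$. The healing length is $\xi=(g\rho)^{-1/2}$. The last three columns use Eqs. (30), (13) and (29).

| Species | $g'/g$ | $\rho\xi$ | $\kappa$ | $\eta$ | $W_u+W_\beta$ | $\lambda_{\rm eff}$ | $\kappa b(h_{\rm eff})$ |
|---|---|---|---|---|---|---|---|
| $^7$Li | $-0.456$ | $20$ | $17.1$ | $0.006$ | $-0.93$ | $1.66$ | $\gtrsim97$ |
| $^{41}$K | $-0.0256$ | $7$ | $25.3$ | $0.106$ | $-3.65$ | $1.66$ | $\gtrsim144$ |

Table II shows that radiative corrections lower $\lambda$ by about two per cent at these parameters, leaving it far above $\lambda_c=1.19$. The exponent is of order one hundred or more, so the bounce rate of the infinite gas is negligible. It cannot account for the bubbles in the simulations of Ref. [6]. Those simulations used a finite ring, a momentum cutoff and classical evolution of the initial noise, and we have not determined which of these is responsible. Related differences in relativistic lattice models are discussed in Refs. [9,25].

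An observable rate at the same density needs a much lower barrier. Take $^7$Li with $\rho\xi=20$, $u=1/3$, $\eta=0.05$ and $\lambda\simeq1.244$. Equation (13) reduces $1-h$ from $0.087$ to $0.040$. The exponent in Eq. (28) falls from about $18$ to about $8$, which raises the rate by a factor of a few thousand.

With $(g\rho)^{-1}=0.52$ ms [6], a ring of length $240\,\xi$ holding 4800 atoms then has a lifetime of about 6 s. This is an estimate, because the terms of order $\eta$ and $1/B$ are not very small. The zero-temperature calculation also requires $k_BT\ll c\,m_\varphi$, which here means a temperature well below $0.3$ nK. This is a demanding condition.

In conclusion, we have expressed the vacuum decay rate of the coupled spin-1 gas in terms of its density, scattering parameters and applied fields. The prefactor and effective coupling, which previously had to be fitted, follow from the Bogoliubov spectrum and a universal determinant. The leading violation of Lorentz invariance, including phonon exchange, reduces to a local integral over the relativistic bounce. A measurement in this regime would test both the exponent and the normalisation of the instanton prediction.

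---

[1] S. Coleman, Phys. Rev. D **15**, 2929 (1977).

[2] C. G. Callan and S. Coleman, Phys. Rev. D **16**, 1762 (1977).

[3] O. Fialko, B. Opanchuk, A. I. Sidorov, P. D. Drummond and J. Brand, EPL **110**, 56001 (2015).

[4] J. Braden, M. C. Johnson, H. V. Peiris and S. Weinfurtner, JHEP **07** (2018) 014.

[5] J. Braden, M. C. Johnson, H. V. Peiris, A. Pontzen and S. Weinfurtner, JHEP **10** (2019) 174.

[6] T. P. Billam, K. Brown and I. G. Moss, Phys. Rev. A **105**, L041301 (2022), arXiv:2108.05740.

[7] T. P. Billam, K. Brown and I. G. Moss, New J. Phys. **25**, 043028 (2023), arXiv:2212.03621.

[8] J. Braden, M. C. Johnson, H. V. Peiris, A. Pontzen and S. Weinfurtner, Phys. Rev. D **107**, 083509 (2023).

[9] E. Hertig, A. C. Jenkins, H. V. Peiris, A. Pontzen and M. C. Johnson, arXiv:2607.06680.

[10] A. Ekstedt, O. Gould and J. Hirvonen, JHEP **12** (2023) 056, Sec. 6.3.

[11] A. C. Jenkins, I. G. Moss, T. P. Billam, Z. Hadzibabic, H. V. Peiris and A. Pontzen, arXiv:2311.02156.

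[12] A. Zenesini et al., Nature Phys. **20**, 558 (2024).

[13] E. Rozas Garcia and J. Hofmann, arXiv:2512.20734.

[14] Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).

[15] M. Beneke and V. A. Smirnov, Nucl. Phys. B **522**, 321 (1998).

[16] S. Coleman, Phys. Rev. D **11**, 2088 (1975).

[17] C. Mora and Y. Castin, Phys. Rev. A **67**, 053615 (2003).

[18] K. Murata, H. Saito and M. Ueda, Phys. Rev. A **75**, 013607 (2007); S. Uchino, M. Kobayashi and M. Ueda, Phys. Rev. A **81**, 063632 (2010).

[19] J. N. Fuchs, D. M. Gangardt, T. Keilmann and G. V. Shlyapnikov, Phys. Rev. Lett. **95**, 150402 (2005).

[20] M. Gutierrez Abed and I. G. Moss, arXiv:2006.06289.

[21] V. G. Kiselev and K. G. Selivanov, JETP Lett. **39**, 85 (1984); M. B. Voloshin, Sov. J. Nucl. Phys. **42**, 644 (1985); G. Münster and S. B. Rutkevich, arXiv:cond-mat/0209201.

[22] R. F. Dashen, B. Hasslacher and A. Neveu, Phys. Rev. D **11**, 3424 (1975).

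[23] E. M. Malatesta, G. Parisi and T. Rizzo, arXiv:1704.04458, Eq. (50) and Tables I and II. Their two-dimensional determinant corrects that of E. Brézin and G. Parisi, J. Stat. Phys. **19**, 269 (1978).

[24] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983).

[25] M. P. Hertzberg, F. Rompineve and N. Shah, Phys. Rev. D **102**, 076003 (2020); A. Tranberg and G. Ungersbäck, arXiv:2206.08691.
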